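# High-intensity Voronoi percolation on manifolds: a short proof via Hex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bühler, Dembin, Radhakrishnan and Severo proved that, on a large class of Riemannian manifolds, the percolation and uniqueness thresholds of Poisson–Voronoi percolation tend to the Euclidean threshold as the intensity tends to infinity. We give a short proof under the same hypotheses and from the same Euclidean inputs. The global step is the Hex theorem, applied in a disc that fills a loop. The local step traps the white region between two Euclidean level sets.

## 1. Introduction

Let $M$ be a connected, complete, $d$-dimensional Riemannian manifold with distance $d_M$. Take a Poisson process of *nuclei* whose intensity is $\lambda$ times the volume. Colour each nucleus independently, white with probability $p$ and black otherwise. The *cell* of a nucleus $u$ is the set of points for which $u$ is a nearest nucleus.

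Let $\mathcal V$ be the union of the white cells. Its components are the *clusters*, and $N$ is the number of unbounded clusters. Set
$$p_c(M,\lambda)=\sup\{p:\mathbb P(N\ge1)=0\},\qquad p_u(M,\lambda)=\sup\{p:\mathbb P(N=1)<1\}.$$
By scaling, $p_*:=p_c(\mathbb R^d,\lambda)$ does not depend on $\lambda$.

**Theorem.** *Assume that*

1. *$M$ has positive injectivity radius;*
2. *its sectional curvatures are bounded above and below;*
3. *$M$ is simply connected and one-ended (the complement of every bounded set has exactly one unbounded component);*
4. *there are a Lipschitz path $\gamma:\mathbb R\to M$ and $c,C>0$ such that $d_M(\gamma(t),\gamma(t'))\ge c\log|t-t'|-C$ for all $t\ne t'$.*

*Then for every $\theta>0$ there is $\lambda_0$ such that, for all $\lambda\ge\lambda_0$ and $p\in[0,1]$,*
$$N=0\ \text{ a.s. if } p\le p_*-\theta,\qquad N=1\ \text{ a.s. if } p\ge p_*+\theta .$$
*In particular, $p_c(M,\lambda)\to p_*$ and $p_u(M,\lambda)\to p_*$ as $\lambda\to\infty$.*

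### Previous results

For the hyperbolic plane, the convergence was conjectured by Benjamini and Schramm [BS] and proved by Hansen and Müller [HM]. Under hypotheses 1–4 it is the main result of Bühler, Dembin, Radhakrishnan and Severo [BDRS, Theorem 1.1]. I know of no other proof in this generality; see [IM] for a recent account of the area.

The proof in [BDRS] starts from the sharpness theorems for Voronoi percolation in $\mathbb R^d$ [BR, DRT, DS], and so does ours. We use no result of [BDRS].

### What is new

The contribution is the proof, which makes three simplifications.

* **Hex replaces the theory of cutsets.** In [BDRS, Theorem 1.2 and §2], minimal cutsets of nets are shown to be connected, a strong uniqueness threshold is bounded in terms of $p_c$, and $\gamma$ is converted into a log-expanding graph path. We need none of these steps. Lemma 3 follows directly from the planar Hex theorem. Applied to the bad blocks it gives uniqueness, and applied to the good blocks it gives existence.

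* **Two inclusions replace the matching of Delaunay graphs.** In [BDRS, §3], the adjacency graphs of the tessellations of $M$ and $\mathbb R^d$ are made to agree exactly, because local uniqueness is not monotone. We only trap $\mathcal V$ between two Euclidean sets. We never examine which cells of $M$ are adjacent.

* **One block argument covers both phases.** A single path count replaces the two renormalisations of [BDRS, §4]. There is no auxiliary Bernoulli percolation and no stochastic domination theorem.

The argument also makes explicit that $\lambda_0$ is uniform in $p$. The definition of $p_u$ calls for this, since uniqueness is not a monotone event.

Several ideas are borrowed. Placing blocks of size of order $\lambda^{-1/d}$ on a net, and anchoring a Peierls argument on $\gamma$, come from [BDRS]. Deriving uniqueness from simple connectivity and one-endedness goes back to Babson and Benjamini [BB]; see also [T]. Lemma 3 is a relative of the classical Phragmén–Brouwer property. Points that have their colour by a margin appear in [BR].

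## 2. Quoted results

All balls are closed, and $B_r$ is the Euclidean ball of radius $r$ about $0$. One-endedness forces $d\ge2$.

Cells are closed, and only finitely many meet any bounded set. By the triangle inequality, a cell contains every minimising geodesic from one of its points to its nucleus. Hence clusters are path-connected unions of white cells.

**The Hex theorem** [G]. Call two sites of $\{0,\dots,n\}^2$ adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. If every site is red or blue, then a red path joins the bottom to the top, or a blue path joins the left side to the right side.

**Normal coordinates.** For $s>0$, rescale $M$ so that its distance becomes $\rho=s\,d_M$. Balls $B(x,r)$, diameters and volumes in $M$ will refer to this rescaled metric. Identify $T_xM$ isometrically with $\mathbb R^d$, using the original metric, and put $\varphi_x(z)=\exp_x(z/s)$. Hypotheses 1 and 2 are used only through the following fact.

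> **(G)** Fix $r$. For large $s$ and every $x$, the map $\varphi_x$ is a diffeomorphism from $B_r$ onto $B(x,r)$, with $\rho(x,\varphi_x(z))=|z|$. As $s\to\infty$, we have $\rho(\varphi_x(z),\varphi_x(z'))\to|z-z'|$, and the volume density $J_x(z)$ in this chart tends to $1$. Both limits are uniform in $x\in M$ and $z,z'\in B_r$.

This is Rauch's comparison theorem [L, Theorem 11.10]. If the curvatures lie in $[-\kappa^2,\kappa^2]$ and $|v|$ is less than both $\pi/\kappa$ and the injectivity radius, then $d(\exp_x)_v$ multiplies lengths by factors between $\frac{\sin\kappa|v|}{\kappa|v|}$ and $\frac{\sinh\kappa|v|}{\kappa|v|}$. Apply this for $|v|\le 2r/s$, and note that minimising geodesics between points of $B(x,r)$ stay in $B(x,2r)$.

**Euclidean sharpness.** Consider the model in $\mathbb R^d$ with intensity $1$ and colour parameter $q$.

* **(E1)** [DRT, Theorem 1] If $q<p_*$, there is $a>0$ such that, for all $n\geq1$, a white path joins $0$ to $\partial B_n$ with probability at most $e^{-an}$.
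* **(E2)** [DS, Theorem 1.2] If $d\ge3$ and $q>p_*$, then with probability tending to $1$ as $r\to\infty$, at most one component of $\mathcal V\cap[-2r,2r]^d$ meets both $[-r/2,r/2]^d$ and $\partial[-r,r]^d$.
* **(E3)** [BR] If $d=2$, then $p_*=1/2$.

We use these in the following form. Throughout, $R=20d$.

**Lemma 1.** *Consider the model in $\mathbb R^d$ with colour parameter $q\neq p_*$ and intensity $\nu$. With probability tending to $1$ as $\nu\to\infty$:*

* *every point of $B_{3R}$ is within distance $1/2$ of a nucleus;*
* *if $q<p_*$, no white path joins $B_5$ to $\partial B_R$;*
* *if $q>p_*$, an unbounded cluster meets $B_{1/2}$, and all points of $B_5$ that are joined to $\partial B_R$ by a white path lie in one component of $\mathcal V\cap B_R$.*

*Proof.* For the first item, cover $B_{3R}$ by finitely many balls of radius $1/4$. Each contains a nucleus with probability tending to $1$. The other items are trivial for $q\in\{0,1\}$. For other $q$, we use that dilation by $L=\nu^{1/d}$ gives the model of intensity $1$.

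Let $q<p_*$. At intensity $1$, by (E1) and the FKG inequality [DRT, §2.1], a white path joins $B_1$ to $\partial B_n$ with probability at most $e^{-an}/\mathbb P(B_1\subset\mathcal V)$. Take $n=\lfloor L\rfloor$ and sum over $O(L^d)$ unit balls covering $B_{5L}$.

Let $q>p_*$. At intensity $1$ an unbounded cluster exists almost surely, by ergodicity, and it meets $B_{L/2}$ for large $L$. For $d\ge3$, the last assertion follows from (E2) with $r=10L$, because $B_5\subset[-5,5]^d$ and $[-20,20]^d\subset B_R$.

For $d=2$, (E3) lets us apply the second item to the black cells. Planar duality then gives a white circuit in $B_R$ surrounding $B_5$. Every white path from $B_5$ to $\partial B_R$ meets this circuit before leaving $B_R$. ∎

## 3. The local step

Call a cluster in $M$ *large* if its $\rho$-diameter exceeds $2R$.

**Lemma 2.** *Let $q\in[0,1]\setminus\{p_*\}$ and $\delta>0$. There is $\nu>0$ such that the following holds, with $s=(\lambda/\nu)^{1/d}$, whenever $|p-q|$ and $1/\lambda$ are small enough.*

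*For every $x\in M$ there is an event $G_x$, determined by the coloured nuclei in $B(x,4R)$, such that $\mathbb P(G_x)\ge1-\delta$ and, on $G_x$:*

* *if $q<p_*$, no large cluster meets $B(x,4)$;*
* *if $q>p_*$, exactly one large cluster meets $B(x,4)$, and it meets $B(x,1)$.*

*Proof.* Let $\omega$ be a finite set of nuclei in $B_{4R}$, with white part $\omega_w$ and black part $\omega_b$. Using Euclidean distance, with $\operatorname{dist}(z,\emptyset)=\infty$, define the compact sets
$$W_t=\{z\in B_{3R}:\operatorname{dist}(z,\omega_w)\le\operatorname{dist}(z,\omega_b)+t\},\qquad t\in\mathbb R .$$
For $t\ge0$, let $U_t$ be the set of white nuclei in $B_5$ whose component in $W_t$ meets $\partial B_R$.

For $\varepsilon\in(0,1]$, let $A_\varepsilon$ be the set of $\omega$ such that:

* every point of $B_{3R}$ is within distance $1/2$ of $\omega$;
* if $q<p_*$, then $U_\varepsilon=\emptyset$;
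* if $q>p_*$, then some component of $W_{-\varepsilon}$ contains $U_\varepsilon$, a point of $B_1$, and a point outside $B_{2R+1}$.

The events $A_\varepsilon$ increase as $\varepsilon\downarrow0$.

*Step 1: some $A_\varepsilon$ is likely in $\mathbb R^d$.* Fix $\nu$ so that the conclusions of Lemma 1 hold with probability greater than $1-\delta/2$. Almost surely, no $d+2$ nuclei lie on a sphere and any $d+1$ are affinely independent. Take a configuration with all these properties, and let $\omega$ be its restriction to $B_{4R}$. We show that $\omega\in A_\varepsilon$ for small $\varepsilon$.

The first item of Lemma 1 gives $W_0=\mathcal V\cap B_{3R}$. A decreasing intersection of compact connected sets is connected, so $\bigcap_{t>0}U_t=U_0$. Since $\omega$ is finite, $U_\varepsilon=U_0$ for small $\varepsilon$. If $q<p_*$, then $U_0=\emptyset$, as required.

If $q>p_*$, Lemma 1 gives a component $K$ of $\mathcal V\cap B_{2R+2}$ that contains $U_0$ and meets both $B_{1/2}$ and $\partial B_{2R+2}$. Let $H$ be the set of white nuclei whose cells meet $K$. It contains $U_0$, a point of $B_1$, and a point outside $B_{2R+1}$. Join $u,v\in H$ by an edge if their cells share a point $z\in K$. This finite graph is connected, because $K$ is.

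Consider such $u,v,z$. The nuclei nearest to $z$ are affinely independent. So there is a vector $\xi$ with $\langle\xi,u\rangle=\langle\xi,v\rangle>\langle\xi,w\rangle$ for every other nucleus $w$ nearest to $z$. Moving $z$ slightly in the direction $\xi$ gives a point $z'$ whose nearest nuclei are exactly $u$ and $v$. Since open half-spaces are convex, each point of $[u,z']$ is strictly closer to $u$ than to any black nucleus. The same holds for $[v,z']$ and $v$.

The union of these segments, over all edges, is a compact connected subset of $B_{3R}$ containing $H$. On it, $\operatorname{dist}(\cdot,\omega_w)<\operatorname{dist}(\cdot,\omega_b)$. For small $\varepsilon$ it therefore lies in $W_{-\varepsilon}$, and so $\omega\in A_\varepsilon$.

By monotone convergence, we can now fix $\varepsilon$ so that $A_\varepsilon$ has Euclidean probability greater than $1-\delta/2$.

*Step 2: $A_\varepsilon$ is likely in $M$.* Identify $B(x,4R)$ with $B_{4R}$ through $\varphi_x$. Let $\omega$ be the coloured nuclei of $M$ in this ball, and put $G_x=\{\omega\in A_\varepsilon\}$.

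The two colours have intensities $p\nu J_x$ and $(1-p)\nu J_x$. By (G), these tend uniformly to $q\nu$ and $(1-q)\nu$ as $p\to q$ and $\lambda\to\infty$. Poisson processes with intensities $f$ and $g$ can be coupled to differ with probability at most $\int|f-g|$, by giving them a common part of intensity $\min(f,g)$. Hence $\mathbb P(G_x)\ge1-\delta$ for all $x$, once $|p-q|$ and $1/\lambda$ are small.

*Step 3: consequences of $G_x$.* By (G), we may assume that $\rho$ and the Euclidean distance differ by at most $\varepsilon/2$ on $B_{4R}$. On $G_x$, every point of $B_{3R}$ is then within $\rho$-distance $1$ of a nucleus, so its $\rho$-nearest nuclei belong to $\omega$. The white region of $M$ therefore satisfies
$$W_{-\varepsilon}\ \subset\ \mathcal V\cap B_{3R}\ \subset\ W_\varepsilon .$$

A large cluster that meets $B_4$ contains a white nucleus $u\in B_5$. It is not contained in $B_R$, so it contains a path in $B_R$ from $u$ to $\partial B_R$. By the right-hand inclusion, $u\in U_\varepsilon$.

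If $q<p_*$, this is impossible. If $q>p_*$, the left-hand inclusion shows that a single cluster contains $U_\varepsilon$, meets $B_1$, and leaves $B_{2R+1}$. This cluster is large, and it is the only large cluster that meets $B_4$. ∎

## 4. The global step

Let $X\subset M$ be a maximal set of points at mutual $\rho$-distance at least $1$. Bounded sets contain finitely many points of $X$. Make $X$ a graph by joining points at distance at most $3$.

For each $y\in M$, choose $\pi(y)\in X$ with $\rho(y,\pi(y))\le1$. Then
$$\rho(y,y')\le1\quad\Longrightarrow\quad \pi(y)\text{ and }\pi(y')\text{ are equal or adjacent.}\tag{1}$$

**Lemma 3.** *Suppose that all components of $S\subset X$ are finite. If $Y,Z\subset M$ are unbounded and path-connected, then a path in $X\setminus S$ joins $\pi(Y)$ to $\pi(Z)$.*

*Proof.* Let $\alpha$ be a path in $M$ from $Y$ to $Z$. The components of $S$ that meet the finite set $\pi(\alpha)$ have a finite union $T$. Choose a ball $B=B(o,r)$ containing $\pi^{-1}(T)$.

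The components of $M\setminus B$ are open, so only finitely many meet the compact sphere of radius $r+1$ about $o$. The others lie in $B(o,r+1)$, as one sees by following a minimising geodesic to $o$. Thus the bounded components have bounded union. By one-endedness, $Y$ and $Z$ both meet the unique unbounded component. So some path $\beta$ in $M\setminus B$ joins $Y$ to $Z$.

Join the initial points of $\alpha$ and $\beta$ inside $Y$, and their final points inside $Z$. Since $M$ is simply connected, the resulting loop can be filled. That is, there is a continuous $h:[0,1]^2\to M$ that maps the bottom side onto $\alpha$, the top onto $\beta$, the left side into $Y$, and the right side into $Z$.

Put a Hex board on the square, so fine that adjacent sites have $h$-images within distance $1$. Colour a site red if $\pi\circ h$ maps it into $S$, and blue otherwise.

By (1), a red path from bottom to top would give a path in $S$ from $\pi(\alpha)$ to $\pi(\beta)$. This is impossible, because $\pi(\beta)$ misses $T$. So a blue path joins the left side to the right side. Its image under $\pi\circ h$ gives the required path. ∎

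## 5. Proof of the theorem

Fix $q\in[0,1]\setminus\{p_*\}$. We prove:

> **Claim.** Whenever $|p-q|$ and $1/\lambda$ are small enough, almost surely $N=0$ if $q<p_*$, and $N=1$ if $q>p_*$.

The first assertion of the theorem then follows by compactness of $\{q\in[0,1]:|q-p_*|\ge\theta\}$. It gives $p_*-\theta\le p_c(M,\lambda)\le p_u(M,\lambda)\le p_*+\theta$ for $\lambda\ge\lambda_0$, and hence both limits.

Put $D=(32R+1)^d$ and $\delta=(eD)^{-D}$. These depend only on $d$. Take $\nu$, $s$ and $G_x$ from Lemma 2, and take $X$ and $\pi$ from Section 4. Call $x\in X$ *good* if $G_x$ occurs, and *bad* otherwise.

**Bad paths are short.** For large $\lambda$, every ball of radius $8R$ contains at most $D$ points of $X$. Indeed, by (G) these points are $\frac12$-separated in the chart, so they are the centres of disjoint open Euclidean balls of radius $\frac14$ inside $B_{8R+1/4}$.

Consequently, at most $D^n$ self-avoiding paths with $n$ vertices start from a given $x\in X$. From each such path we can greedily select at least $n/D$ vertices at mutual distance greater than $8R$. Their events are independent. So the probability that one of these paths is entirely bad is at most $D^n\delta^{n/D}=e^{-n}$. Since edges have length at most $3$,
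$$\mathbb P(\text{a bad path joins $x$ to a vertex at distance}\ge t)\le e^{-t/3}\qquad(x\in X,\ t\in\mathbb R).\tag{2}$$
In particular, almost surely all bad components are finite.

**The case $q<p_*$.** Suppose $Y$ is an unbounded cluster. Then $\pi(Y)$ is infinite, and it is connected by (1). All its vertices are bad by Lemma 2. Hence $N=0$ almost surely.

**The case $q>p_*$.** For good $x$, let $\mathcal C_x$ be the unique large cluster that meets $B(x,4)$. If $x$ and $y$ are good and adjacent, then $\mathcal C_y$ meets $B(y,1)\subset B(x,4)$, so $\mathcal C_y=\mathcal C_x$. Thus $\mathcal C_x$ is constant on each good component.

*Uniqueness.* Let $Y$ and $Z$ be unbounded clusters. Apply Lemma 3 with $S$ the set of bad vertices. It gives a good path from some $y\in\pi(Y)$ to some $z\in\pi(Z)$. Hence $Y=\mathcal C_y=\mathcal C_z=Z$.

*Existence.* If some good component is infinite, its cluster is unbounded. It therefore suffices to show that such a component exists almost surely.

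Let $Z=\gamma((-\infty,0])$ and, for integers $k\ge1$, let $X_k=\pi(\gamma([k,k+1]))$. Let $F_k$ be the event that a bad path joins $X_k$ to $\pi(Z)$.

If $\gamma$ is $\ell$-Lipschitz for $d_M$, then $X_k$ is covered by $\lceil s\ell\rceil$ balls of radius $2$, so $|X_k|\le D\lceil s\ell\rceil$. By hypothesis 4, the distance from $X_k$ to $\pi(Z)$ is at least $s(c\log k-C)-2$. So (2) gives
$$\mathbb P(F_k)\le D\lceil s\ell\rceil\,e^{(sC+2)/3}\,k^{-sc/3}.$$
Take $\lambda$ large enough that $sc>3$. By Borel–Cantelli, almost surely only finitely many $F_k$ occur.

Now suppose that all good components are finite. For any integer $m\ge1$, the sets $Y=\gamma([m,\infty))$ and $Z$ are unbounded by hypothesis 4. Lemma 3, with $S$ the set of good vertices, shows that $F_k$ occurs for some $k\ge m$. So infinitely many $F_k$ occur, which has probability zero.

Thus $N=1$ almost surely. This proves the Claim and the theorem. ∎
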